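\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,dsfont,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\one{\mathds{1}}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\renewcommand\hat{\widehat}
\newcommand{\per}{{\operatorname{p}}}
\newcommand{\fin}{{\operatorname{c}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Periodicity of multi-tilings in the plane]{A short proof of the periodic tiling conjecture for multi-tilings in $\Z^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f,g\colon\Z^2\to\Z$, with $f$ finitely supported and $g$ periodic. Greenfeld and Tao proved that if the equation $f*\one_A=g$ is solved by some set $A$, then it is solved by a periodic set. We give a short proof of this theorem, quoting only Weyl's equidistribution theorem. The main observation is that if $a$ is a solution, then so is $x\mapsto a(nx)$ for all $n$ in an arithmetic progression, and that irrational polynomial phases become periodic in a suitable limit of these dilates. The same argument gives the corresponding theorem for bounded integer-valued solutions.
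\end{abstract}

\maketitle

\section{Introduction}

For a finitely generated Abelian group $G$, write $\ell^\infty(G,\Z)$ for the bounded functions from $G$ to $\Z$. A function on $G$ is \emph{periodic} if it is invariant under a \emph{lattice}, that is, a subgroup of finite index. The finitely supported and the periodic elements of $\ell^\infty(G,\Z)$ form subgroups $\ell^\infty(G,\Z)_\fin$ and $\ell^\infty(G,\Z)_\per$. This paper concerns the equation
\[
f*a=g,\qquad\text{where}\quad f*a(x)\coloneqq\sum_{y\in G}f(y)a(x-y).
\]
Here $f\in\ell^\infty(G,\Z)_\fin$ and $g\in\ell^\infty(G,\Z)_\per$ are given, and $a\in\ell^\infty(G,\Z)$ is the unknown.

The special case $\one_F*\one_A=1$ says that the translates of a finite set $F$ by the elements of $A$ tile $G$. The \emph{periodic tiling conjecture} (PTC), see \cite{LW}, predicts that if such an $A$ exists then it can be chosen periodic. Its status in $\Z^d$ is as follows.

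\begin{itemize}
\item In $\Z$, every tiling by a finite set is periodic, by a pigeonhole argument of Newman \cite{N}.
\item In $\Z^2$, the conjecture is a theorem of Bhattacharya \cite{BH}. Greenfeld and Tao \cite{GT21} gave a second, quantitative proof.
\item For large $d$ the conjecture was disproved by Greenfeld and Tao \cite{GT24}. A counterexample in $\Z^3$ is announced in the preprint \cite{OAI}.
\end{itemize}

In \cite[Theorem 1.9]{GT25}, Greenfeld and Tao extended Bhattacharya's theorem to arbitrary integer weights and arbitrary periodic right-hand sides. Our purpose is to give a simpler proof of their result.

\begin{theorem}[Multi-tilings in $\Z^2$]\label{main}
Suppose that $f\in\ell^\infty(\Z^2,\Z)_\fin$, $g\in\ell^\infty(\Z^2,\Z)_\per$ and $A\subset\Z^2$ satisfy $f*\one_A=g$. Then $f*\one_{A_\per}=g$ for some periodic set $A_\per\subset\Z^2$.
\end{theorem}

This covers tilings $\one_F*\one_A=k$ of every level $k$. By the argument of Wang \cite{wang}, it also makes the solvability of $f*\one_A=g$ decidable \cite[Corollary 1.10]{GT25}: one searches in parallel for a periodic solution and for a finite box on which the equation cannot be satisfied.

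With its last step omitted, our proof also gives \cite[Theorem 1.8]{GT25}.

\begin{theorem}[Integer tilings in $\Z^2$]\label{main-int}
Suppose that $f\in\ell^\infty(\Z^2,\Z)_\fin$, $g\in\ell^\infty(\Z^2,\Z)_\per$ and $a\in\ell^\infty(\Z^2,\Z)$ satisfy $f*a=g$. Then $f*a_\per=g$ for some $a_\per\in\ell^\infty(\Z^2,\Z)_\per$.
\end{theorem}

The remaining variant of the PTC in \cite{GT25} is a theorem of Austin on the equation $f*a=0$. Section \ref{hom-sec}, which the rest of the paper does not use, derives it from a Fourier-side version of the same idea.

\subsection{Methods of proof}

We start as in \cite{BH,GT21,GT25}. A \emph{dilation lemma}, versions of which appear earlier in \cite{tijdeman,szegedy,KS}, implies that a solution splits as
\[
a=\varphi_0+\varphi_1+\dots+\varphi_k,
\]
where $\varphi_0$ is periodic and each other $\varphi_i$ is a bounded real function with a period in one direction. As Bhattacharya observed \cite[Lemma 4.2]{BH}, the $\varphi_i$ are polynomials modulo $1$ on the cosets of a lattice. The difficulty is that these polynomials may have irrational coefficients. A typical case, of the kind found in \cite[Section 2]{GT21}, is the indicator function
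\begin{equation}\label{carry}
a(x_1,x_2)=\{\alpha x_1+\tfrac13\}+\{\alpha x_2+\tfrac13\}-\{\alpha(x_1+x_2)+\tfrac23\},
\end{equation}
where $\alpha$ is irrational and braces denote fractional parts.

The plan of making these coefficients rational is due to Greenfeld and Tao. To carry it out while keeping $a$ an indicator function, \cite[Sections 7--9]{GT25} first puts $a$ in a normal form, using an invariant measure and a second moment computation. The constraints on the coefficients are then encoded, by a slicing lemma and quantifier elimination, as linear inequalities. These are solved in rationals, with a $p$-adic argument to avoid the jumps of the fractional part. Tan and Zhang \cite{TZ} recently extended the normal form to higher dimensions and followed it by a two-coloring argument, which is specific to tilings of level one.

Our proof needs neither the normal form nor any of the steps that follow it. It lowers $k$ by one in two stages.

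\begin{enumerate}
\item \emph{Dilate the solution} (Section \ref{dilate-sec}). The dilation lemma shows that $x\mapsto a(nx)$ is a solution whenever $n\equiv1\pmod q$. Every pointwise limit of these dilates is then a solution, and its values are values of $a$, so there are no constraints to keep track of. By Weyl's theorem, there is such a limit in which $\varphi_k$ is periodic modulo $1$. In \eqref{carry}, for instance, dilation replaces $\alpha$ by $n\alpha$, and we let $n\alpha\to0$ modulo $1$.
\item \emph{Remove one direction} (Section \ref{remove-sec}). Now $\varphi_k$ takes finitely many values, and the pigeonhole principle supplies a periodic substitute for it. The substitution may create values outside $\{0,1\}$. A telescoping sum shows that these disappear far out on each line in the direction of $\varphi_k$, so a limit of translates has none.
\end{enumerate}

Passing from a tiling by $nF$ to a tiling by $F$ is a familiar step in dimension one \cite[Section 1]{CM}. The pigeonhole argument is the one in \cite{N} and \cite[Proposition 2.2]{BH}, and the telescoping sum is a deterministic form of a computation in the proof of \cite[Proposition 8.3]{GT25}. What appears to be new is the use of limits of dilates to remove the irrationality, together with the induction that makes a classification of solutions unnecessary. All of the borrowed steps are proved below.

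\section{Notation}

Let $u\in G$ and let $b\colon G\to\R$ be bounded. We write
\[
\partial_ub(x)\coloneqq b(x+u)-b(x),\qquad E_{u,N}b(x)\coloneqq\frac1N\sum_{r=0}^{N-1}b(x+ru).
\]
If $\partial_ub=0$ we say that $b$ is \emph{$u$-periodic}, or that $u$ is a \emph{period} of $b$. The word ``periodic'' on its own always refers to a lattice of periods. The operators $\partial_u$ and $E_{u,N}$ are convolutions, so they commute with each other and with convolution by $f$. The average $E_{u,N}$ does not increase the supremum norm, and summing a telescoping series gives
\begin{equation}\label{tele}
\|E_{u,N}\partial_ub\|_\infty\leq 2\|b\|_\infty/N.
\end{equation}

\begin{lemma}[Telescoping]\label{tele-lem}
Let $F=\partial_{u_1}b_1+\dots+\partial_{u_l}b_l$ with $b_1,\dots,b_l$ bounded. If every $u_i$ is a period of $F$, then $F=0$.
\end{lemma}

\begin{proof}
We have $F=E_{u_1,N}\cdots E_{u_l,N}F$, which is $O(1/N)$ by \eqref{tele}.
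\end{proof}

All limits of functions are pointwise. A uniformly bounded sequence of finite tuples of functions on $\Z^2$ has a convergent subsequence. Passing to the limit preserves the equation $f*a=g$, any given period, and the property of taking values in a given closed set.

We use Weyl's theorem \cite{weyl} in the following form.

\begin{theorem}[Weyl]\label{weyl-thm}
Let $1,\gamma_1,\dots,\gamma_L\in\R$ be linearly independent over $\Q$, and let $k,q\geq1$. Then there is a sequence of positive integers $n\equiv1\pmod q$ along which $\gamma_in^j\to0$ modulo $1$ for all $1\leq i\leq L$ and $1\leq j\leq k$.
\end{theorem}

Indeed, every non-trivial integer combination of the expressions $\gamma_i(1+qr)^j$ is a non-constant polynomial in $r$ with irrational leading coefficient. These expressions are therefore jointly equidistributed modulo $1$; see \cite[Chapter 1, Theorems 3.2 and 6.3]{KN}.

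\section{The dilation lemma, and two consequences}\label{dil-sec}

For $f\in\ell^\infty(G,\Z)_\fin$ and $n\in\Z$, put $\tau_nf\coloneqq\sum_yf(y)\one_{\{ny\}}$. The following lemma is essentially \cite[Lemma 3.1]{GT25}.

\begin{lemma}[Dilation lemma]\label{dil}
Suppose that $f\in\ell^\infty(G,\Z)_\fin$, $g\in\ell^\infty(G,\Z)_\per$ and $a\in\ell^\infty(G,\Z)$ satisfy $f*a=g$. Then there is $q\geq1$ such that $g$ is invariant under $qG$, and $(\tau_nf)*a=g$ for every positive $n\equiv1\pmod q$.
\end{lemma}

\begin{proof}
Choose $q_0\geq 1$ with $g$ invariant under $q_0G$. Set $g_n\coloneqq(\tau_nf)*a$ and $M\coloneqq2\|a\|_\infty\sum_y|f(y)|$.

Suppose that $g_n$ is invariant under $q_0G$, and let $p>M$ be prime. The multinomial theorem and Fermat's little theorem give $\tau_{np}f\equiv(\tau_nf)^{*p}\pmod p$, so
\[
g_{np}\equiv(\tau_nf)^{*(p-1)}*g_n\pmod p.
\]
For $u\in q_0G$, the function $\partial_ug_{np}$ is thus divisible by $p$ and bounded by $M$, so it vanishes. Starting from $g_1=g$, we find that $g_n$ is invariant under $q_0G$ whenever all prime factors of $n$ exceed $M$.

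This applies to every positive $n\equiv1\pmod q$, where $q\coloneqq q_0M!$. For such $n$ we also have
\[
g-g_n=\sum_yf(y)\,\partial_{(n-1)y}\,a(\cdot-ny),
\]
and each $(n-1)y$ lies in $q_0G$. Hence $g-g_n=0$ by Lemma \ref{tele-lem}.
\end{proof}

Any positive multiple of $q$ serves equally well. The first consequence moves the dilation from $f$ to $a$.

\begin{corollary}[Dilates of solutions are solutions]\label{dil-cor}
In the setting of Lemma \ref{dil}, the function $a_n(x)\coloneqq a(nx)$ satisfies $f*a_n=g$ for every positive $n\equiv1\pmod q$.
\end{corollary}

\begin{proof}
We have $f*a_n(x)=\sum_yf(y)a(nx-ny)=g(nx)=g(x)$.
\end{proof}

Until the end of Section \ref{remove-sec} we fix $f\in\ell^\infty(\Z^2,\Z)_\fin$ and $g\in\ell^\infty(\Z^2,\Z)_\per$. We assume $f\neq0$, since Theorems \ref{main} and \ref{main-int} are otherwise trivial.

\begin{definition}[Structured solution]
A \emph{structured solution of order $k\geq0$} is a function $a\in\ell^\infty(\Z^2,\Z)$ with $f*a=g$, together with a decomposition
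\[
a=\varphi_0+\varphi_1+\dots+\varphi_k
\]
into bounded real functions, where $\varphi_0$ is periodic and $\varphi_1,\dots,\varphi_k$ have non-zero, pairwise non-parallel periods $v_1,\dots,v_k$ respectively.
\end{definition}

The second consequence is the decomposition of \cite[Theorem 3.3]{BH}, with the proof from \cite[Theorem 1.7]{GT21}.

\begin{theorem}[Structure theorem]\label{structure}
Every $a\in\ell^\infty(\Z^2,\Z)$ with $f*a=g$ has a decomposition that makes it a structured solution.
\end{theorem}

\begin{proof}
Choose $z$ with $f(z)\neq0$, and take $q$ from Lemma \ref{dil}. Evaluating $(\tau_nf)*a=g$ at $x+nz$, where $n=1+qr$, gives
\[
\sum_yf(y)\,a\bigl(x+z-y+rq(z-y)\bigr)=g(x+z)\qquad(r\geq0).
\]
Average over $0\leq r<N$. Let $N\to\infty$ along a subsequence on which $E_{q(z-y),N}a$ has a limit $b_y$ for each $y$ in the support of $f$. We obtain
\[
f(z)a(x)=g(x+z)-\sum_{y\neq z}f(y)\,b_y(x+z-y).
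\]
Each $b_y$ is bounded, and is $q(z-y)$-periodic by \eqref{tele}. Now divide by $f(z)$ and combine the terms whose periods are parallel.
\end{proof}

A structured solution of order $0$ is periodic. Theorems \ref{main} and \ref{main-int} therefore follow from Theorem \ref{structure} by iterating the next proposition.

\begin{proposition}[Lowering the order]\label{lower}
If there is a structured solution of order $k\geq1$, then there is one of order $k-1$. If the former is an indicator function, then the latter can be taken to be an indicator function too.
\end{proposition}

\section{Lowering the order, I: dilating the solution}\label{dilate-sec}

Let $a=\varphi_0+\dots+\varphi_k$ be a structured solution of order $k\geq1$, and write $\varphi\coloneqq\varphi_k$.

\subsection{Isolating one direction}

After composing all functions with an automorphism of $\Z^2$, we may assume that $\varphi$ and $g$ have a common period $v=(s,0)$ with $s\geq1$. For $0\leq i<k$, the function $\varphi_i$ has a period not parallel to $v$, so its periods together with $v$ generate a lattice. Choose a period $h=(0,m)$ of $g$, with $m\geq1$, that lies in all $k$ of these lattices. Then there are integers $c_i$ such that
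\begin{equation}\label{setup}
\partial_vg=\partial_hg=0,\qquad\partial_v\varphi=0,\qquad\partial_{h+c_iv}\varphi_i=0\quad(0\leq i<k).
\end{equation}
These relations persist when $h$ and the $c_i$ are multiplied by the same positive integer.

\begin{lemma}[Differences of $\varphi$]\label{three}
The relations \eqref{setup} imply the following.
\begin{itemize}
\item[(i)] The function $\partial_h^k\varphi$ is integer-valued.
\item[(ii)] For each $u\in\Z h$ there is a bounded function $\psi_u$ with $\partial_u(a-\varphi)=\partial_v\psi_u$.
\item[(iii)] The function $f*\varphi$ is $h$-periodic.
\end{itemize}
\end{lemma}

\begin{proof}
The operator $\prod_{i=0}^{k-1}\partial_{h+c_iv}$ annihilates $\varphi_0,\dots,\varphi_{k-1}$, and acts on $v$-periodic functions as $\partial_h^k$. It therefore sends the integer-valued function $a$ to $\partial_h^k\varphi$, which proves (i).

If $u=jh$ and $i<k$, then $\partial_u\varphi_i=\partial_{-jc_iv}\varphi_i$. This is $\partial_v$ applied to a finite signed sum of translates of $\varphi_i$. Summing over $i$ gives (ii).

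By (ii) and $\partial_h(f*a)=0$, we have $\partial_h(f*\varphi)=-\partial_v(f*\psi_h)$. The left side is $v$-periodic, so it vanishes by Lemma \ref{tele-lem}. This is (iii).
\end{proof}

\subsection{Removing the irrationality}

We now improve $\partial_h^k$ in (i) to a single difference.

\begin{proposition}[Periodicity modulo one]\label{rational}
There are an integer $D\geq1$ and a structured solution $a^*=\varphi_0^*+\dots+\varphi_k^*$ such that $\partial_{Dh}\varphi_k^*$ is integer-valued, every value of $a^*$ is a value of $a$, and every period of $\varphi_i$ is a period of $\varphi_i^*$ for $0\leq i\leq k$.
\end{proposition}

\begin{proof}
Let $C=y+\Lambda$ be a coset of $\Lambda\coloneqq\Z v+\Z h=s\Z\times m\Z$. By Lemma \ref{three}(i) and Newton's interpolation formula,
\[
\varphi(y+rv+th)\equiv\sum_{j=0}^{k-1}\binom tj\,\partial_h^j\varphi(y)\pmod1\qquad(r,t\in\Z).
\]
Hence there are real numbers $\alpha_{C,j}$ with
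\begin{equation}\label{poly}
\varphi(x)\equiv\sum_{j=0}^{k-1}\alpha_{C,j}\,x_2^j\pmod1\qquad\text{for all }x=(x_1,x_2)\in C.
\end{equation}
Choose a basis $1,\gamma_1,\dots,\gamma_L$ for the $\Q$-span of $1$ and the finitely many $\alpha_{C,j}$. Choose $D\geq1$ so that every $D\alpha_{C,j}$ is an integer combination of this basis. Take $q$ as in Lemma \ref{dil} and divisible by $sm$. By Theorem \ref{weyl-thm}, there is a sequence of positive integers $n\equiv1\pmod q$ along which
\begin{equation}\label{small}
D\alpha_{C,j}\,n^j\to0\pmod1\qquad\text{for all $C$ and all }1\leq j<k.
\end{equation}
Pass to a subsequence along which the limits
\[
a^*(x)\coloneqq\lim a(nx),\qquad\varphi_i^*(x)\coloneqq\lim\varphi_i(nx)
\]
exist for all $x$ and $i$. Then $a^*=\sum_i\varphi_i^*$, and $f*a^*=g$ by Corollary \ref{dil-cor}. The values of $a^*$ lie in the finite set $a(\Z^2)$. If $u$ is a period of $\varphi_i$ then so is $nu$, and hence $u$ is a period of $\varphi_i^*$.

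Finally, fix $x\in C$. Since $n\equiv1\pmod{sm}$, both $nx$ and $n(x+Dh)$ lie in $C$. So \eqref{poly} gives
\[
\varphi\bigl(n(x+Dh)\bigr)-\varphi(nx)\equiv\sum_{j=1}^{k-1}D\alpha_{C,j}\,n^j\cdot\frac{(x_2+Dm)^j-x_2^j}{D}\pmod1.
\]
The fractions are integers that do not depend on $n$. Taking the limit and using \eqref{small}, we conclude that $\partial_{Dh}\varphi_k^*(x)\in\Z$.
\end{proof}

\section{Lowering the order, II: removing one direction}\label{remove-sec}

Replace $a$, $\varphi_i$, $h$ by $a^*$, $\varphi_i^*$, $Dh$, keeping the notation $\varphi=\varphi_k$ and $h=(0,m)$. If $a$ was an indicator function, it still is. The relations \eqref{setup} still hold, and hence so does Lemma \ref{three}. In addition,
\begin{equation}\label{integer}
\partial_h\varphi\text{ is integer-valued}.
\end{equation}

\begin{lemma}[A periodic substitute]\label{pigeon}
There is a periodic function $\varphi'$ with $\partial_v\varphi'=0$ and $f*\varphi'=f*\varphi$, such that for each $x\in\Z^2$ one has $\varphi'(x)=\varphi(x+u)$ for some $u=u(x)\in\Z h$.
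\end{lemma}

\begin{proof}
The function $\varphi$ is bounded, and by \eqref{integer} it is periodic modulo $1$. It therefore takes finitely many values. Let $f$ be supported in the strip $\{|x_2|\leq R\}$. Only finitely many $v$-periodic functions on this strip take values in the range of $\varphi$. So there are multiples $t<t'$ of $m$ with
\[
\varphi(x_1,x_2+t)=\varphi(x_1,x_2+t')\qquad\text{whenever }|x_2|\leq R.
\]
Put $w\coloneqq(0,t'-t)\in\Z h$ and $S\coloneqq\{x\in\Z^2:t-R\leq x_2\leq t'+R\}$. The last display says that $\varphi(x+w)=\varphi(x)$ whenever $x$ and $x+w$ both lie in $S$. Hence $\varphi|_S$ extends to a $w$-periodic function $\varphi'$ on $\Z^2$. This extension is also $v$-periodic, and $\varphi'(x)=\varphi(x+u)$ for any $u\in\Z w$ with $x+u\in S$.

The functions $f*\varphi'$ and $f*\varphi$ agree where $t\leq x_2\leq t'$. Both are $w$-periodic, the second by Lemma \ref{three}(iii), so they agree everywhere.
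\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
By Lemma \ref{pigeon} and \eqref{integer}, the function $\varphi'-\varphi$ is bounded and integer-valued, and $f*(\varphi'-\varphi)=0$. Thus
\begin{equation}\label{new}
a'\coloneqq a+\varphi'-\varphi=(\varphi_0+\varphi')+\varphi_1+\dots+\varphi_{k-1}
\end{equation}
is a structured solution of order $k-1$. This proves the first assertion.

Now suppose that $a$ is an indicator function. We claim that for each $x\in\Z^2$,
\begin{equation}\label{eventually}
a'(x+nv)\in\{0,1\}\qquad\text{for all sufficiently large }n.
\end{equation}
Fix $x$, take $u=u(x)$ from Lemma \ref{pigeon}, and put $\delta\coloneqq\varphi'(x)-\varphi(x)=\partial_u\varphi(x)\in\Z$. Since $\varphi$ and $\varphi'$ are $v$-periodic,
\[
a'(x+nv)=a(x+nv)+\delta\qquad\text{and}\qquad\partial_u\varphi(x+nv)=\delta
\]
for all $n$. If $\delta=0$, the claim is immediate. If $\delta\neq0$, consider the integers
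\[
e_n\coloneqq a(x+u+nv)-a'(x+nv)=\partial_ua(x+nv)-\delta.
\]
As $|\partial_ua|\leq1\leq|\delta|$, they are all non-positive or all non-negative. On the other hand, Lemma \ref{three}(ii) gives
\[
e_n=\partial_u(a-\varphi)(x+nv)=\psi_u(x+(n+1)v)-\psi_u(x+nv),
\]
so the sums $e_0+\dots+e_N$ are bounded. Hence $e_n=0$ for all large $n$. For these $n$ we have $a'(x+nv)=a(x+u+nv)\in\{0,1\}$, which proves \eqref{eventually}.

Translate $a'$ and the components on the right of \eqref{new} by $nv$, and let $n\to\infty$ along a subsequence on which they all converge. The components keep their periods, and the equation is preserved because $g$ is $v$-periodic. The limit is therefore a structured solution of order $k-1$. By \eqref{eventually}, it is an indicator function.
\end{proof}

This completes the proofs of Theorems \ref{main} and \ref{main-int}.

\section{The homogeneous equation}\label{hom-sec}

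Taking limits of powers of a character, in place of dilates of a solution, gives a quick proof of Austin's theorem \cite[Theorem 1.3]{GT25}. As in \cite[Lemma 3.2]{BH}, we look at the common zeros of the Fourier transforms of the $\tau_nf$. For $\chi$ in the dual group $\hat G$, write $\hat f(\chi)\coloneqq\sum_xf(x)\overline{\chi(x)}$. We use Wiener's lemma: an element of $\ell^1(G)$ whose Fourier transform has no zero has a convolution inverse in $\ell^1(G)$.

\begin{theorem}[Austin]
For a finitely generated Abelian group $G$ and $f\in\ell^\infty(G,\Z)_\fin$, these three conditions are equivalent:
\begin{itemize}
\item[(i)] $f*a=0$ has a non-zero solution in $\ell^\infty(G,\Z)$;
\item[(ii)] $f*a=0$ has a non-zero solution in $\ell^\infty(G,\Z)_\per$;
\item[(iii)] $\hat f$ vanishes at a character of finite order.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (ii) implies (i). If $\chi$ has order $m$ and $\hat f(\chi)=0$, then $f*\chi=0$. Composing $\chi$ with the trace from $\Q(e^{2\pi i/m})$ to $\Q$ gives a periodic integer-valued solution that is non-zero at the origin. So (iii) implies (ii).

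Assume (i), and take $q$ from Lemma \ref{dil}. Suppose that the functions $\hat{\tau_nf}(\chi)=\hat f(\chi^n)$, for positive $n\equiv1\pmod q$, have no common zero. As $\hat G$ is compact, this already holds for $n$ in some finite set $I$. Then $F\coloneqq\sum_{n\in I}(\tau_{-n}f)*(\tau_nf)$ satisfies $F*a=0$ and $\hat F=\sum_{n\in I}|\hat{\tau_nf}|^2>0$. Wiener's lemma gives $a=0$, a contradiction.

So there is a common zero $\chi$, and $\hat f$ vanishes on $\chi H$, where $H$ is the closure of $\{\chi^{qr}:r\geq0\}$. This is a closed subgroup of $\hat G$, so its identity component $H_0$ is a torus of finite index in $H$. Choose $m\geq1$ with $\chi^m\in H_0$, and then $\eta\in H_0$ with $\eta^m=\chi^m$. The character $\chi\eta^{-1}\in\chi H$ has finite order, which gives (iii).
\end{proof}

\end{document}
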